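\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{prb}{Problem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\cs}{\mathrm{cs}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Groups with countable networks modulo compact sets]{The structure of topological groups and rectifiable spaces with countable networks modulo (pre)compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banakh and Zdomskyy proved that a sequential topological group with countable $\cs^*$-character is metrizable or has an open $k_\omega$-subgroup. We weaken both hypotheses and obtain a characterization in which compact subsets are arbitrary. A topological group is feathered or has an open $k_\omega$-subgroup if and only if it is a $k_{\mathbb R}$-space with a countable local network of a certain kind modulo compact sets. The same characterization holds for Tychonoff rectifiable spaces. A $k_{\mathbb R}$-group has such a network modulo precompact sets if and only if its completion is \v Cech-complete or has an open $k_\omega$-subgroup. As a consequence, every topological group that is a quotient image of a Lindel\"of $p$-space is a Lindel\"of $p$-space or a $k_\omega$-space.
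\end{abstract}

\maketitle

\section*{Introduction}

In this paper we extend the structure theorem for sequential groups with countable $\cs^*$-character to groups and rectifiable spaces whose compact subsets need not be metrizable, or even sequential. All spaces are regular $T_1$-spaces.

A family $\N$ of subsets of a space $X$ is a {\em $\cs^*$-network at} $x\in X$ if, given a sequence converging to $x$ and a neighborhood $U$ of $x$, some member of $\N$ lies in $U$ and contains infinitely many terms of the sequence. A space has {\em countable $\cs^*$-character} if it has a countable $\cs^*$-network at each point. A {\em $k_\omega$-space} is a space whose topology is inductive with respect to a countable compact cover. Banakh and Zdomskyy \cite[Theorem 1]{BZ} proved that a non-metrizable sequential group with countable $\cs^*$-character has an open $k_\omega$-subgroup whose compact subsets are metrizable.

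Banakh and Repov\v s \cite{BR} extended this dichotomy to {\em rectifiable} spaces. These are the spaces $X$ with a point $e$ and a homeomorphism of $X\times X$ that preserves each set $\{x\}\times X$ and sends $(x,e)$ to $(x,x)$. Banakh \cite{Ba2} obtained the dichotomy for Tychonoff rectifiable $\aleph$-spaces that are $k_{\mathbb R}$-spaces. Gabriyelyan, K\c akol and Leiderman \cite{GKL} showed that the theorem of \cite{BZ} applies to groups with a $\mathfrak G$-base that are $k$-spaces. In another direction, the dichotomy holds for countable sequential groups with analytic topology \cite{Sh}, and consistently for all countable sequential groups \cite{HS}. The hypotheses of all these theorems force compact subsets to be metrizable. So they fail for non-metrizable compact groups, and also for many sequential $k_\omega$-groups.

Our hypothesis is based on a variant of Michael's $k$-sequences \cite{Mi}. A {\em chain} is a decreasing sequence $(M_n)_{n\in\omega}$ of non-empty sets. It {\em converges} to a set $K$ if each neighborhood of $K$ contains some $M_n$, and it is {\em compact} if it converges to a compact set. A chain in a topological group is {\em precompact} if for each neighborhood $V$ of the unit there are $n$ and a finite set $F$ with $M_n\subset FV\cap VF$. A chain {\em traces} a set $T$ if all the sets $T\cap M_n$ are infinite. A set {\em accumulates} at $x$ if it has infinite intersection with each neighborhood of $x$.

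\begin{dfn}
A family $\N$ is a {\em $\cs^*$-network modulo compact sets} at $x$ if each infinite sequence converging to $x$ is traced by a compact chain of members of $\N$. It is a {\em $\cc^*$-network modulo compact sets} at $x$ if the same is true for each set that has compact closure and accumulates at $x$. In a topological group, networks {\em modulo precompact sets} are defined in the same way with precompact chains.
\end{dfn}

To compare these notions with the usual one, let $\N$ be countable and let $S$ be a sequence converging to $x$. Choose an infinite set $S'\subset S$ such that each member of $\N$ either almost contains $S'$ or is almost disjoint from it. The successive intersections of the members of the first kind form a chain $(M_n)$ tracing $S$. If $\N$ is a $\cs^*$-network at $x$, this chain converges to $\{x\}$. Thus a space with countable $\cs^*$-character has a countable $\cs^*$-network modulo compact sets at each point.

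In a group, much less is needed to make $(M_n)$ precompact. A non-precompact chain contains points $x_n\in M_n$ forming an infinite left or right uniformly discrete set. So it suffices that for each sequence $S$ converging to the unit and each such discrete set $D$, some $N\in\N$ has $N\cap S$ infinite and $N\cap D$ finite.

A space is a {\em $k_{\mathbb R}$-space} (resp. an {\em $s_{\mathbb R}$-space}) if every real function that is continuous on compact sets (resp. sequentially continuous) is continuous. We call a space {\em compactly determined} if it is a $k$-space or a Tychonoff $k_{\mathbb R}$-space, and {\em sequentially determined} if it is sequential or a Tychonoff $s_{\mathbb R}$-space. The second property implies the first. A rectifiable space is {\em feathered} if some non-empty compact subset has a countable base of neighborhoods. Our principal result is the following.

\begin{theo}\label{main}
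For a rectifiable space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ is compactly determined and has a countable $\cc^*$-network modulo compact sets at some point;
\item $X$ is feathered or contains a clopen rectifiable $k_\omega$-subspace $H$.
\end{enumerate}
If $X$ is sequentially determined, they are also equivalent to:
\begin{enumerate}
\item[(3)] $X$ has a countable $\cs^*$-network modulo compact sets at some point.
\end{enumerate}
If $X$ is a topological group, then $H$ can be chosen to be a subgroup.
\end{theo}

The dichotomies of \cite{BZ}, \cite{BR} and \cite{Ba2} are the case in which the chains converge to a point, see Remark~\ref{old}. For sequential groups we get the exact hypothesis.

\begin{cor}\label{seq}
A sequential topological group is metrizable or has an open $k_\omega$-subgroup if and only if it has a countable $\cs^*$-network modulo compact sets at the unit.
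\end{cor}

Countable $\cs^*$-character is not necessary here. The one-point compactification of an uncountable discrete space has uncountable $\cs^*$-character \cite[Proposition 7]{BZ}, and its free topological group is a sequential $k_\omega$-group.

A {\em Lindel\"of $p$-space} is a perfect preimage of a separable metrizable space. In the next corollary the quotient map is only a map of spaces.

\begin{cor}\label{quot}
A topological group is a quotient image of a Lindel\"of $p$-space if and only if it is a Lindel\"of $p$-space or a $k_\omega$-space.
\end{cor}

For groups the hypothesis can be weakened further, if the conclusion is moved to the Ra\u\i kov completion $\widehat G$.

\begin{theo}\label{pre}
For a topological group $G$ that is a $k_{\mathbb R}$-space the following conditions are equivalent:
\begin{enumerate}
\item $G$ has a countable $\cc^*$-network modulo precompact sets at the unit;
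\item $\widehat G$ is \v Cech-complete or has an open $k_\omega$-subgroup;
\item either $\widehat G$ is \v Cech-complete, or $\widehat G$ has an open $k_\omega$-subgroup and $G$ meets every non-empty $G_\delta$-subset of $\widehat G$.
\end{enumerate}
If $G$ is sequentially determined, they are also equivalent to:
\begin{enumerate}
\item[(4)] $G$ has a countable $\cs^*$-network modulo precompact sets at the unit.
\end{enumerate}
\end{theo}

The completion cannot be avoided. The $\Sigma$-product of $\aleph_1$ circles is a precompact Fr\'echet-Urysohn group that is not feathered and has no open $k_\omega$-subgroup.

\begin{cor}\label{res}
Let $G$ be a topological group that is a $k_{\mathbb R}$-space, and let $M$ be a separable metrizable space. Suppose that precompact sets $A_C\subset G$ are assigned to the compact sets $C\subset M$, that $C\subset C'$ implies $A_C\subset A_{C'}$, and that each compact subset of $G$ lies in some $A_C$. Then $\widehat G$ is \v Cech-complete or has an open $k_\omega$-subgroup.
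\end{cor}

The next examples show that we cannot enlarge the network, omit the $k_{\mathbb R}$-property, or give up the continuity of inversion.

\begin{prop}\label{sharp}\hfill
\begin{enumerate}
\item There is a Fr\'echet-Urysohn group that has a $\cs^*$-network modulo compact sets of size $\aleph_1$ at the unit and fails condition {\rm(2)} of Theorem~\ref{pre}.
\item There is a complete group that has a countable $\cc^*$-network modulo compact sets at the unit and fails the same condition.
\item There is a regular Fr\'echet-Urysohn paratopological group with countable $\cs^*$-character in which no non-empty compact set has a countable base of neighborhoods and no non-empty open set is $\sigma$-compact.
\end{enumerate}
\end{prop}

We leave open whether the $k_{\mathbb R}$-property can be relaxed to the Ascoli property (see \cite{Ba2} for the definition).

\begin{prb}
Do Theorems~\ref{main} and \ref{pre} remain true for Ascoli topological groups?
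\end{prb}

\section*{On chains and barriers in rectifiable spaces}

The proofs in \cite{BZ} and \cite{BR} use sequence trees, which are not available in $k$-spaces. We use instead finite sets of quotients, which the pigeonhole principle forces to approach the unit.

By \cite[Theorem 3.2]{BR}, a space $X$ is rectifiable if and only if it has a point $e$ and two continuous binary operations, written $xy$ and $x^{-1}y$, such that
$$xe=ex=x\quad\mbox{and}\quad x^{-1}(xy)=y=x(x^{-1}y).$$
Then $x^{-1}x=e$, $e^{-1}x=x$, and the left shifts $y\mapsto xy$ are homeomorphisms. We fix such operations, using the group operations if $X$ is a group. Throughout this section $X$ is a compactly determined rectifiable space. Two conventions allow us to treat all cases at once.
\begin{itemize}
\item A {\em small} chain means either always a compact chain or, if $X$ is a group, always a precompact chain. We identify a set with the corresponding constant chain, so small sets are the relatively compact (resp. precompact) sets.
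\item The {\em test compacta} are either all compact sets or, if $X$ is sequentially determined, all convergent sequences together with their limits. A {\em test set} is a set that lies in a test compactum and accumulates at $e$.
\end{itemize}
A sequence of sets is {\em compact-finite} if each compact set meets only finitely many of its terms. The first lemma does not use that $X$ is compactly determined.

\begin{lem}\label{small}
Let $(M_n)$ and $(M'_n)$ be small chains.
\begin{enumerate}
\item The chains $(\overline{M_n})$, $(M_n\cup M'_n)$, $(M_nM'_n)$ and $(M_n^{-1}M'_n)$ are small.
\item If $x_n\in M_n$ for all $n$, then the set $\{x_n:n\in\omega\}$ is small.
\item For each neighborhood $V$ of $e$ there is $r$ such that for any $y_0,\dots,y_r\in M_r$ there are $k<l$ with $y_l^{-1}y_k\in V$.
\item A chain $(A_n)$ is compact (resp. precompact) if and only if each ultrafilter containing all $A_n$ converges (resp. is Cauchy in the two-sided uniformity). A compact chain $(A_n)$ converges to the compact set $\bigcap_n\overline{A_n}$.
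\end{enumerate}
\end{lem}

\begin{proof}
(1) For compact chains use regularity and the Wallace theorem on neighborhoods of products of compact sets. For precompact chains only the product needs an argument. Given a neighborhood $V$ of $e$, find $n$ and a finite set $F'$ with $M'_n\subset F'V$. Take a neighborhood $U$ of $e$ with $UF'\subset F'V$, and then $m\ge n$ and a finite set $F$ with $M_m\subset FU$. Now $M_mM'_m\subset FF'V^2$. The other side is symmetric.

(2) If $(M_n)$ converges to a compact set $K$, then $K\cup\{x_n:n\in\omega\}$ is compact. The precompact case is immediate.

(3) In both cases some $M_n$ is covered by finitely many sets $W$ with $W^{-1}W\subset V$. Take $r$ greater than $n$ and greater than the number of these sets.

(4) The ``only if'' parts are clear. Suppose that all ultrafilters containing the chain converge. Their limits lie in $K=\bigcap_n\overline{A_n}$, so each open cover of $K$ has a finite subfamily covering some $A_n$. Hence the chain converges to $K$, and $K$ is compact by regularity. If the chain is not precompact, then for some neighborhood $V$ of $e$ either all sets $A_n\setminus FV$ or all sets $A_n\setminus VF$, with $F$ finite, are non-empty. An ultrafilter containing them is not Cauchy.
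\end{proof}

The next observation is a form of the absence of strong $\mathsf{Fin}$-fans \cite{Ba2}.

\begin{lem}\label{nofan}
Let $W_j\subset X\setminus\{e\}$, $j\in\omega$, be open sets such that each test compactum meets only finitely many of them. If $\Phi_j\subset W_j$ are finite sets, then $e$ is not in the closure of $\bigcup_j\Phi_j$.
\end{lem}

\begin{proof}
If the topology of $X$ is inductive with respect to the test compacta, then $\bigcup_j\Phi_j$ is closed. Otherwise $X$ is Tychonoff, and we take continuous functions $f_j:X\to[0,1]$ equal to $1$ on $\Phi_j$ and to $0$ outside $W_j$. Their sum is continuous on test compacta, hence continuous. It vanishes at $e$ and is at least $1$ on $\bigcup_j\Phi_j$.
\end{proof}

\begin{lem}\label{blocks}
For each $j\in\omega$ let $E_j$ be a closed set, $A_j$ a set with $e\in\overline{A_j\setminus E_j}$, $U_j$ an open neighborhood of $e$, and $r_j\in\omega$. Then there are open sets $W_j\subset U_j\setminus E_j$ and points $y_{j,0},\dots,y_{j,r_j}\in A_j$ such that
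$$\Phi_j:=\{y_{j,l}^{-1}y_{j,k}:k<l\le r_j\}\subset W_j\quad\mbox{and}\quad (W_i^{-1}W_j)\cap E_j=\emptyset\ \mbox{ for all }i>j.$$
\end{lem}

\begin{proof}
We proceed by induction, choosing also open neighborhoods $V_j$ of $e$. At step $j$ put $O=(U_j\cap\bigcap_{i<j}V_i)\setminus E_j$. This set is open, and $e\in\overline{A_j\cap O}$. Since $e^{-1}y=y$, we can successively choose points $y_{j,l}\in A_j\cap O$ so close to $e$ that $y_{j,l}^{-1}y_{j,k}\in O$ for all $k<l$. For the same reason there are open sets $V_j\ni e$ and $W_j$ with $\Phi_j\subset W_j\subset O$ and $V_j^{-1}W_j\subset O$. It remains to note that $W_i\subset V_j$ for $i>j$.
\end{proof}

\begin{dfn}
A set $F$ {\em absorbs} a chain $(M_n)$ if $M_n\cap V\subset F$ for some $n$ and some neighborhood $V$ of $e$. A {\em barrier} is a set that absorbs all small chains. An {\em exhaustion} is an increasing sequence $(F_n)$ of closed sets containing $e$ such that each small chain is absorbed by some $F_n$.
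\end{dfn}

The barriers form a filter that includes all neighborhoods of $e$, and each barrier contains $e$. Every exhaustion $(F_n)$ has the following property:
\begin{itemize}
\item[$(\dagger)$] there is no small set $P=\{w_k:k\in\omega\}$ with $w_l^{-1}w_k\notin F_k$ for all $k<l$.
\end{itemize}
Indeed, $(P^{-1}P)\cap V\subset F_m$ for some $m$ and $V$, and we can apply Lemma~\ref{small}(3) to the points $w_m,\dots,w_{m+r}$.

The following lemma is the key step. It passes from test sets to arbitrary small chains.

\begin{lem}\label{key}
Let $\mathcal I$ be a non-empty countable family of closed sets containing $e$, closed under finite unions. If each test set has infinite intersection with some member of $\mathcal I$, then $\mathcal I$ contains an exhaustion.
\end{lem}

\begin{proof}
Let $(F_j)$ be an increasing cofinal sequence in $\mathcal I$, and suppose that no $F_j$ absorbs a certain small chain $(M_n)$. Then $e\in\overline{M_j\setminus F_j}$ for all $j$. Apply Lemma~\ref{blocks} with $E_j=F_j$, $A_j=M_j$, $U_j=X$ and $r_j=j$. By Lemma~\ref{small}(3), each neighborhood of $e$ meets some $\Phi_j$. So by Lemma~\ref{nofan} there are a test compactum $K$, indices $j_0<j_1<\dots$ and points $w_k\in K\cap W_{j_k}$. For $k<l$ we have $w_l^{-1}w_k\notin F_k$. In particular, the points $w_k$ are distinct. Put
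$$T=\{w_l^{-1}w_k:k<l\le 2k\}.$$
This set misses $e$ and has finite intersection with each $F_j$. Lemma~\ref{small}(3), applied to the points $w_r,\dots,w_{2r}$ of $K$, shows that $T$ meets each neighborhood of $e$. Hence $T$ accumulates at $e$. It lies in the compact set $K^{-1}K$, and it converges to $e$ if $K$ is a convergent sequence. Thus $T$ is a test set, contrary to the hypothesis.
\end{proof}

Suppose that $\N$ is a countable family such that each test set is traced by a small chain of members of $\N$. By Lemma~\ref{small}(1) we may assume that $\N$ consists of closed sets containing $e$, includes $\{e\}$ and $X$, and is closed under finite unions and intersections. We then call $\N$ {\em admissible}.

\begin{lem}\label{filter}
Let $\N$ be admissible, and let $\mathcal A\subset\N$ be non-empty and closed under finite intersections. If each exhaustion contained in $\N$ has a term in $\mathcal A$, then $\mathcal A$ contains a small chain.
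\end{lem}

\begin{proof}
Take a chain in $\mathcal A$ such that each member of $\mathcal A$ contains one of its terms. If this chain is not small, then by Lemma~\ref{small}(4) some ultrafilter $\U\supset\mathcal A$ omits a term of every small chain. The family $\N\setminus\U$ satisfies the hypothesis of Lemma~\ref{key}. So it contains an exhaustion, which has no term in $\mathcal A$.
\end{proof}

The next lemma combines known results on covering properties. It is needed only when $X$ is neither a group nor a $k$-space. We write $\St^k$ for the $k$ times iterated star.

\begin{lem}\label{para}
Let $\U_0\supset\U_1\supset\dots$ be open covers of a regular space $Y$. Suppose that for each $y\in Y$ the chain $(\St^3(y,\U_n))_n$ is compact and $\overline{\St(y,\U_{n+1})}\subset\St(y,\U_n)$ for all $n$. Then $Y$ is paracompact.
\end{lem}

\begin{proof}
The hypotheses pass to perfect preimages, and paracompactness passes to perfect images. Replacing $Y$ by its absolute \cite[Ch.~6]{PW}, we may therefore assume that $Y$ is Tychonoff. For each $y$ the sets $\St(y,\U_n)$ form a neighborhood base of their intersection, which is compact. A Tychonoff space with such covers is a strict $p$-space \cite{BS}, and each strict $p$-space is $\theta$-refinable \cite{Ji}. A $\theta$-refinable space is paracompact if each locally finite family $\mathcal F$ has a locally finite open expansion \cite{Kr}, \cite{SK}. We verify this last property, which goes back to Ishii \cite{Is}.

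For each $y$ choose $n(y)$ such that $\St^3(y,\U_{n(y)})$ meets only finitely many members of $\mathcal F$. For $F\in\mathcal F$ put $O_F=\bigcup_{y\in F}\St(y,\U_{n(y)})$. Let $x\in U\in\U_{n(x)}$, and consider the points $y$ for which $\St(y,\U_{n(y)})$ meets $U$. Those with $n(y)\ge n(x)$ lie in $\St^2(x,\U_{n(x)})$. Those with a given value $n(y)=n<n(x)$ lie in $\St^3(y',\U_n)$, where $y'$ is any one of them. So $U$ meets $O_F$ for only finitely many $F$.
\end{proof}

The following lemma extends Nyikos' theorem that weakly first-countable groups are metrizable \cite{Ny}.

\begin{lem}\label{barrier}
If $X$ has a small chain $(B_n)$ of barriers, then each barrier is a neighborhood of $e$.
\end{lem}

\begin{proof}
First let $X$ be a group, and let $B$ be a barrier. The chain $(B_n^3)$ is small, so $B_n^3\cap V^3\subset B$ for some $n$ and some symmetric neighborhood $V$ of $e$. Then $C=B_n\cap B_n^{-1}\cap V$ is a symmetric barrier with $C^3\subset B$. Repeating this, we obtain symmetric barriers $C_n\subset B$ with $C_{n+1}^3\subset C_n$. The metrization lemma \cite[6.12]{Ke} gives a pseudometric $d$ on the set $X$ such that
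$$x^{-1}y\in C_{n+1}\ \Longrightarrow\ d(x,y)<2^{-n}\ \Longrightarrow\ x^{-1}y\in C_n.$$
If $K$ is compact and $x\in K$, then each $C_n$ absorbs $x^{-1}K$. So the function $d(e,\cdot)$ is continuous on compact sets, hence continuous. Therefore $B\supset C_0$ is a neighborhood of $e$.

Now let $X$ be arbitrary, so that small chains are the compact ones. We may assume that the sets $B_n$ are closed. We shall use the following fact.
\begin{itemize}
\item[$(*)$] If $\varphi:X^2\to X$ is continuous, $\varphi(e,e)=e$ and $B$ is a barrier, then $\varphi(C\times C)\subset B$ for some barrier $C$.
\end{itemize}
Indeed, $B$ absorbs the compact chain $(\varphi(B_n\times B_n))$, so we can take $C=B_n\cap V$ for a large $n$ and a sufficiently small neighborhood $V$ of $e$.

Let $Y$ be the set $X$ with the topology inductive with respect to the compact subsets of $X$. Left shifts are homeomorphisms of $Y$. We claim that each barrier $B$ is a neighborhood of $e$ in $Y$. Put
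$$W=\{x\in X: x^{-1}B\mbox{ is a barrier}\}.$$
Then $e\in W\subset B$. Given $x\in W$, apply $(*)$ to $\varphi(y,z)=x^{-1}((xy)z)$ and the barrier $x^{-1}B$. We get a barrier $C$ with $(xC)C\subset B$, so that $xC\subset W$. For each compact set $K\ni x$ the barrier $C$ absorbs $x^{-1}K$, so $W\cap K$ is a neighborhood of $x$ in $K$. Thus $W$ is open in $Y$, as claimed. If $X$ is a $k$-space, we are done.

If $X$ is a Tychonoff $k_{\mathbb R}$-space, it suffices to show that $Y$ is Tychonoff, since then $Y=X$. A chain $(M_n)$ converging to a compact set $K$ in $X$ also converges to $K$ in $Y$. Indeed, any points $x_n\in M_n$ form together with $K$ a compact set, on which the two topologies agree.

Let $O\ni e$ be open in $Y$ and let $K=\bigcap_nB_n$. Choose a closed neighborhood $V$ of $e$ in $X$ with $V\cap K\subset O$. The chain $(B_n\cap V)$ converges to $K\cap V$, so $O$ contains one of the closed barriers $B_n\cap V$. Hence $Y$ is regular, and its neighborhoods of $e$ are exactly the barriers. Applying $(*)$ to the maps $\varphi(y,z)=(a^{-1}b)^{-1}((ay)^{-1}(bz))$, we see that division is continuous on $Y\times Y$.

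Choose open neighborhoods $U_n\subset B_n$ of $e$ in $Y$ with $\mathrm{cl}_YU_{n+1}\subset U_n$. Let $\U_n$ consist of all open sets $U\subset Y$ with $U^{-1}U\subset U_n$. Then
$$\St(x,\U_n)=\{y:x^{-1}y\in U_n,\ y^{-1}x\in U_n\}\quad\mbox{and}\quad \St^3(x,\U_n)\subset((xB_n)B_n)B_n.$$
By Lemma~\ref{para}, $Y$ is paracompact, hence Tychonoff.
\end{proof}

Applying Lemma~\ref{filter} to the barriers that belong to $\N$, and then Lemma~\ref{barrier}, we obtain our basic alternative.

\begin{lem}\label{alt}
If $X$ has an admissible family, then either $X$ has a small chain of neighborhoods of $e$, or $X$ has an exhaustion none of whose terms is a barrier.
\end{lem}

In the second case we multiply two fans, following an idea of \cite{Ba1} and \cite[Lemma 4]{BZ}. The sets $\Phi_j$ take the place of the sequential fan.

\begin{lem}\label{fan}
Suppose that $X$ has an exhaustion $(F_n)$ none of whose terms is a barrier. Let $(M_n)$ be a small chain. For each $n$ let $(O_{n,i})_{i\in\omega}$ be a compact-finite sequence of open sets, and let $x_{n,i}\in M_n\cap O_{n,i}$. Then each point of $X$ has a neighborhood $V$ such that $\{i:x_{n,i}\in V\}$ is finite for every $n$.
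\end{lem}

\begin{proof}
After a left shift we may assume that the point is $e$. Deleting finitely many indices $i$ for each $n$, we may also assume that $e\notin O_{n,i}$. For each $n$ fix a small chain $(A_{n,i})_{i\in\omega}$ that is not absorbed by $F_n$. Enumerate $\omega\times\omega$ without repetitions as $(n_j,i_j)$, $j\in\omega$, and put $x_j=x_{n_j,i_j}$. Apply Lemma~\ref{blocks} with
$$E_j=F_{n_j},\quad A_j=A_{n_j,i_j},\quad U_j=x_j^{-1}O_{n_j,i_j},\quad r_j=i_j.$$

We claim that the open sets $x_jW_j\subset O_{n_j,i_j}$ form a compact-finite sequence. Suppose that a compact set $K$ meets infinitely many of them. Only finitely many of these have a given value of $n_j$. So there are indices $j_0<j_1<\dots$ with $n_{j_k}\ge k$ and points $w_k\in W_{j_k}$ with $x_{j_k}w_k\in K$. The set $Q=\{x_{j_k}:k\in\omega\}$ is small by Lemma~\ref{small}(2), and the points $w_k$ lie in the small set $Q^{-1}K$. But $w_l^{-1}w_k\notin F_k$ for $k<l$, which contradicts $(\dagger)$.

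By Lemma~\ref{nofan} there is a neighborhood $V$ of $e$ such that $VV$ misses $\bigcup_jx_j\Phi_j$. Fix $n$. By Lemma~\ref{small}(3), $\Phi_j$ meets $V$ for all but finitely many $j$ with $n_j=n$. For these $j$ we have $x_j\notin V$.
\end{proof}

\section*{Proofs of Main Results}

\subsection*{Proof of Theorem~\ref{main}}
$(2)\Rightarrow(1)$. If $X$ is feathered, then by homogeneity it is of pointwise countable type, and hence a $k$-space \cite[3.3.I]{En}. A decreasing countable base of neighborhoods of a compact set $K$ is a compact chain, and it traces each set accumulating at a point of $K$.

If $X$ has a non-empty clopen $k_\omega$-subspace $H$, then $X$ is again a $k$-space by homogeneity. Take countably many compact sets such that each compact subset of $H$ lies in one of them. Using constant chains, we see that they form a $\cc^*$-network modulo compact sets at each point of $H$.

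The implication $(1)\Rightarrow(3)$ is trivial. It remains to derive (2) from (1), and from (3) when $X$ is sequentially determined. Let small chains be the compact ones, and choose the test compacta according to the hypothesis. By homogeneity $X$ has an admissible family $\N$.

If $X$ has a compact chain $(B_n)$ of neighborhoods of $e$, choose open sets $U_n$ with $e\in U_n\subset B_n$ and $\overline{U_{n+1}}\subset U_n$. By Lemma~\ref{small}(4) they form a neighborhood base of the compact set $\bigcap_nU_n$, so $X$ is feathered. By Lemma~\ref{alt} we may therefore assume that Lemma~\ref{fan} applies.

Call a set $P$ {\em bounded} if for each sequence of open sets meeting $P$, some compact set meets infinitely many of its terms. Closures and finite unions of bounded sets are bounded. If $P$ and $Q$ are bounded, then so is $PQ$. Indeed, given open sets $O_i$ meeting $PQ$, choose open sets $U_i$ meeting $P$ and $U'_i$ meeting $Q$ with $U_iU'_i\subset O_i$. Passing twice to a subsequence, we find compact sets $K$ and $K'$ meeting all $U_i$ and all $U'_i$, respectively. Then $KK'$ meets all the corresponding $O_i$. In the same way $P^{-1}Q$ is bounded.

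\smallskip
{\em Step 1: each compact chain has a bounded term.} Let $(M_n)$ converge to a compact set $K$. If no $M_n$ is bounded, we can choose sets $O_{n,i}$ and points $x_{n,i}$ as in Lemma~\ref{fan}. Finitely many of the neighborhoods given by that lemma cover $K$, and hence cover some $M_n$. This is impossible, because $M_n$ contains $x_{n,i}$ for all $i$.

\smallskip
{\em Step 2: construction of $H$.} By Step 1 and Lemma~\ref{key}, there is an exhaustion $(F_n)$ consisting of bounded members of $\N$. Put
$$P_0=F_0,\qquad P_{n+1}=\overline{F_{n+1}\cup P_nP_n\cup P_n^{-1}P_n},\qquad H=\bigcup_{n\in\omega}P_n.$$
The sets $P_n$ are closed, bounded and increasing. The set $H$ is closed under both operations. So it is rectifiable, and it is a subgroup if $X$ is a group.

Let $K$ be a non-empty compact set. Some $P_m$ absorbs $K^{-1}K$, so each point of $K$ has a neighborhood $W$ in $K$ with $W^{-1}W\subset P_m$. If $W$ contains a point $x\in P_n$, where $n\ge m$, then $W\subset xP_m\subset P_{n+1}$. Thus $K\cap H$ is clopen in $K$ and lies in some $P_n$. Since $X$ is compactly determined, $H$ is clopen in $X$.

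\smallskip
{\em Step 3: there is a decreasing sequence $(V_k)$ of open neighborhoods of $e$ such that $(P_n\cap V_k)_{k\in\omega}$ is a compact chain for every $n$.} Fix $n$. Each exhaustion $(E_j)$ has a term absorbing $P_n$. Otherwise we apply Lemma~\ref{blocks} with $A_j=P_n$, $U_j=X$ and $r_j=1$. The resulting sets $W_j$ meet the bounded set $P_{n+1}$, so some compact set meets infinitely many of them. This contradicts $(\dagger)$.

By Lemma~\ref{filter} there is a compact chain $(A_{n,k})_{k\in\omega}$ of sets absorbing $P_n$. Choose the neighborhoods $V_k$ so that $P_n\cap V_k\subset A_{n,k}$ for all $n\le k$.

\smallskip
{\em Step 4: each $P_n$ is countably compact.} Let $x_i\in P_n$, $i\in\omega$. The open set $O_i=\{z\in H:z^{-1}x_i\in V_i\}$ contains $x_i$. So there are a compact set $K\subset H$, an infinite set $I\subset\omega$, and points $z_i\in K\cap O_i$ for $i\in I$. Take $m\ge n$ with $K\subset P_m$. Then $z_i^{-1}x_i\in P_{m+1}\cap V_i$. By Step 3 and Lemma~\ref{small}(2), these points lie in a compact set $K'$. Hence $x_i\in KK'$ for $i\in I$, and $(x_i)$ has a cluster point in the closed set $P_n$.

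\smallskip
{\em Step 5: each $P_n$ is compact.} We adapt Chaber's argument \cite{Ch} for spaces with a $G_\delta$-diagonal. Suppose that an ultrafilter $\U\ni P_n$ does not converge. For $x\in P_n$ the sets $P_n\cap xV_k\subset x(P_{n+1}\cap V_k)$ form a compact chain. So $xV_{k(x)}\notin\U$ for some $k(x)$. Finitely many of the open sets $xV_{k(x)}$ cannot cover $P_n$, and by Step 4 neither can countably many. Hence we can choose points
$$x_\alpha\in P_n\setminus\bigcup_{\beta<\alpha}x_\beta V_{k(x_\beta)},\qquad\alpha<\omega_1.$$
Infinitely many of them have the same value $k(x_\alpha)=k$, and these have an accumulation point. A neighborhood $W$ of that point with $W^{-1}W\subset V_k$ contains two of them, say $x_\beta$ and $x_\alpha$ with $\beta<\alpha$. Then $x_\alpha\in x_\beta V_k$, a contradiction.

\smallskip
Thus the sets $P_n$ are compact, and each compact subset of $H$ lies in one of them. If $X$ is a $k$-space, it follows that $H$ is a $k_\omega$-space. If $X$ is a $k_{\mathbb R}$-space, consider the topology on $H$ that is inductive with respect to the sets $P_n$. It is a Hausdorff $k_\omega$-topology, hence normal \cite{FST}. It is finer than the original topology and has the same continuous real functions, so the two coincide. \qed

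\begin{rem}\label{old}
The spaces considered in \cite{BZ}, \cite{BR} and in the quoted result of \cite{Ba2} are sequentially determined and have a countable $\cs^*$-network $\N$ at $e$. We may assume that $\N$ is admissible. For each neighborhood $U$ of $e$, Lemma~\ref{key} applies to $\{N\in\N:N\subset U\}$. So each compact chain is absorbed by a member of $\N$ lying in $U$. If $X$ is feathered, it follows that $\N$ contains a neighborhood base at $e$, and first-countable rectifiable spaces are metrizable \cite{Gu}. In any case, for each non-empty compact set $K$ the space $K^{-1}K$ is first-countable at $e$. So $K$ has a $G_\delta$-diagonal and is metrizable. This recovers the earlier dichotomies from Theorem~\ref{main}.
\end{rem}

\subsection*{Proof of Corollary~\ref{seq}}
By Theorem~\ref{main} it suffices to see that a sequential feathered group is metrizable. Such a group has a compact subgroup with a countable base of neighborhoods, and compact groups of countable tightness are metrizable, see \cite[\S\S4.2, 4.3]{AT}. So the group is first-countable, and hence metrizable. \qed

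\subsection*{Proof of Corollary~\ref{quot}}
Each $k_\omega$-space is a quotient of a countable sum of compacta, which gives the ``if'' part.

Conversely, let $f:Z\to G$ be a quotient map and let $\pi:Z\to M$ be a perfect map onto a separable metrizable space. Then $Z$ and $G$ are Lindel\"of $k$-spaces. Fix a countable base $\mathcal B$ of $M$ closed under finite unions. Let $T\subset G$ accumulate at $e$. The set $f^{-1}(T\setminus\{e\})$ is not closed, so its intersection with some compact set $C\subset Z$ is not closed. Then $f(C)\cap T$ is infinite. Take a decreasing neighborhood base $(W_n)$ of $\pi(C)$ in $\mathcal B$. The chain $(f(\pi^{-1}(W_n)))$ traces $T$ and converges to the compact set $f(\pi^{-1}(\pi(C)))$.

So Theorem~\ref{main} applies to $G$. A feathered group admits a perfect map onto a metrizable space \cite[\S4.3]{AT}, which is separable in our case. A Lindel\"of group with an open $k_\omega$-subgroup is a $k_\omega$-space. \qed

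\subsection*{Proof of Theorem~\ref{pre}}
The implications $(3)\Rightarrow(2)$ and $(1)\Rightarrow(4)$ are trivial. \v Cech-complete groups are feathered. So under (2), Theorem~\ref{main} gives a countable $\cc^*$-network modulo compact sets at the unit of $\widehat G$. By Lemma~\ref{small}(4), the intersections of its members with $G$ witness (1).

It remains to derive (3) from (1), and from (4) when $G$ is sequentially determined. Let small chains be the precompact ones, and fix an admissible family $\N$.

Suppose that $G$ has a precompact chain of neighborhoods of $e$. Their closures form a precompact chain of neighborhoods in $\widehat G$, which is compact by Lemma~\ref{small}(4) and completeness. So $\widehat G$ is feathered. By Choban's theorem, a Ra\u\i kov complete feathered group is \v Cech-complete, see \cite[\S4.3]{AT}. By Lemma~\ref{alt} we may therefore assume that Lemma~\ref{fan} applies.

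\smallskip
{\em Step 1: each precompact chain $(M_n)$ has a precompact term.} Suppose not. We may assume that the sets $M_n$ are symmetric. Fix $n$, and take a symmetric open neighborhood $U$ of $e$ such that $M_n$ is not covered by finitely many left translates of $U^4$. Choose inductively
$$u_j\in M_n\setminus\bigcup_{i,k<j}u_i\Psi_kU^4,\quad\mbox{where}\quad\Psi_k=\{u_i^{-1}u_k:i<k\}.$$
Then $\Psi_j\cap\Psi_kU^4=\emptyset$ for $k<j$, so each set $gU$ meets at most one of the sets $\Psi_jU$. Hence the open sets $u_i^{-1}u_jU$, indexed by the pairs $i<j$, form a locally finite family.

Doing this for each $n$, we can apply Lemma~\ref{fan} to the chain $(M_n^{-1}M_n)$ and the points $u_i^{-1}u_j$. Let $V$ be the resulting neighborhood of $e$, which we may take symmetric. By Lemma~\ref{small}(3), for a large $n$ there are infinitely many pairs $i<j$ with $u_i^{-1}u_j\in V$. This contradicts the choice of $V$.

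\smallskip
{\em Step 2: $\widehat G$ has an open $k_\omega$-subgroup.} By Step 1 and Lemma~\ref{key}, there is an exhaustion $(F_n)$ consisting of precompact sets. Define $P_n$ and $H$ as in Step 2 of the proof of Theorem~\ref{main}. The sets $P_n$ are now precompact. As before, $H$ is a clopen subgroup of $G$, and each compact subset of $H$ lies in some $P_n$.

The closure $C_n$ of $P_n$ in $\widehat G$ is compact. Give the subgroup $L=\bigcup_nC_n$ the topology inductive with respect to the sets $C_n$. The topology of $L\times L$ is inductive with respect to the sets $C_n\times C_n$ \cite{FST}, so $L$ is a $k_\omega$-group. Each $k_\omega$-group is complete \cite[4.1.6]{PZ}. The inclusion $H\to L$ is continuous on compact sets, hence continuous, because $H$ is a $k_{\mathbb R}$-space and $L$ is Tychonoff. The inclusion $L\to\widehat G$ is continuous too. So $H$ is a dense topological subgroup of the complete group $L$. By the uniqueness of the completion, $L$ coincides, as a topological group, with the closure of $H$ in $\widehat G$. This closure is open.

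\smallskip
{\em Step 3: $G$ meets each non-empty $G_\delta$-subset of $\widehat G$.} Suppose not. Since $\widehat G=GL$, there are $n$, a point $p\in C_n$ and a continuous function $\varphi:L\to[0,1]$ that vanishes at $p$ and is positive on $H$. The open sets $O_i=\{x\in H:\varphi(x)<2^{-i}\}$ form a compact-finite sequence in $G$, and we can choose points $u_i\in P_n\cap O_i$. Apply Lemma~\ref{fan} to the constant chain $P_{n+1}$, the points $x_{m,i}=u_m^{-1}u_i$ and the sets $O_{m,i}=u_m^{-1}O_i$. Let $V$ be the resulting neighborhood of $e$. Since $P_n$ is precompact, some set $W$ with $W^{-1}W\subset V$ contains $u_i$ for infinitely many $i$. If $u_m\in W$, then $x_{m,i}\in V$ for all these $i$, a contradiction. \qed

\subsection*{Proof of Corollary~\ref{res}}
Let $\mathcal B$ be a countable base of $M$ closed under finite unions. For $W\in\mathcal B$ put $N(W)=\bigcup\{A_C:C\subset W\}$. An infinite relatively compact set $T\subset G$ lies in some $A_C$. Take a decreasing neighborhood base $(W_n)$ of $C$ in $\mathcal B$. The chain $(N(W_n))$ traces $T$.

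Any points $x_n\in N(W_n)$ satisfy $x_n\in A_{C_n}$ for some compact sets $C_n\subset W_n$. The set $C'=C\cup\bigcup_nC_n$ is compact, and all $x_n$ lie in the precompact set $A_{C'}$. So they cannot form an infinite left or right uniformly discrete set. Hence the chain is precompact, and Theorem~\ref{pre} applies. \qed

\subsection*{Proof of Proposition~\ref{sharp}}
(1) The $\Sigma$-product in $\mathbb Z^{\omega_1}$ is Fr\'echet-Urysohn \cite[3.10.D]{En}. Each sequence in it lies in one of the metrizable subgroups $\mathbb Z^\alpha$, $\alpha<\omega_1$. Countable bases at zero of these subgroups together form the required network. The completion $\mathbb Z^{\omega_1}$ is not a $k$-space \cite[3.3.E]{En}, so condition (2) of Theorem~\ref{pre} fails.

(2) Let $\mathbb R^\infty$ be the inductive limit of the spaces $\mathbb R^n$. The group $\mathbb R^\omega\times\mathbb R^\infty$ is complete. The products of the members of a countable base at zero in $\mathbb R^\omega$ with the cubes $[-n,n]^n$ form the required network. The group is not Baire, so it is not \v Cech-complete. It is connected and not $\sigma$-compact, so it has no open $k_\omega$-subgroup.

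(3) For $n\ge1$, $t>0$ and a sequence $\varepsilon=(\varepsilon_n)_{n\ge1}$ of positive numbers put
$$T_n(t)=\{(x,y)\in\mathbb R^2:0<x<t,\ |y|<nx\},\qquad U_\varepsilon=\{0\}\cup\bigcup_{n\ge1}T_n(\varepsilon_n).$$
The sets $U_\varepsilon$ form a neighborhood base at zero of a translation invariant topology on $\mathbb R^2$, finer than the Euclidean one.

To see that addition is continuous, let $\delta_n=\min\{\varepsilon_n,\varepsilon_{n+1}\}/(n+1)$. Take $(x,y)\in T_n(\delta_n)$ and $(x',y')\in T_m(\delta_m)$ with $n\le m$. Their sum lies in $T_{n+1}(2\delta_n)$ if $x\ge mx'$, and in $T_m((m+1)\delta_m)$ otherwise. So $U_\delta+U_\delta\subset U_\varepsilon$. The topology is regular, because $U_\varepsilon$ contains the Euclidean closure of $U_\eta$ whenever $\eta_n<\min\{\varepsilon_{n+1},n^{-2}\}$ for all $n$.

If $0\in\overline A\setminus A$, then for some $n$ the set $A$ meets all the sets $T_n(1/k)$, $k\ge1$. Hence the space is Fr\'echet-Urysohn, and the sets $\{0\}\cup T_n(1/k)$ form a countable $\cs^*$-network at zero.

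Given neighborhoods $V_k$ of zero, choose non-zero points $(x_k,y_k)\in V_k$ with $y_k\ge kx_k>0$. Each set $T_n(1)$ contains only finitely many of them, so some $U_\varepsilon$ misses them all. Thus the space is not first-countable. Its points are $G_\delta$-sets, so its compact subsets are first-countable. Therefore no non-empty compact set has a countable base of neighborhoods \cite[3.1.E]{En}. Finally, horizontal lines are closed copies of the Sorgenfrey line, whose compact subsets are countable. So no non-empty open set is $\sigma$-compact. \qed

\end{document}
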